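\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\P{{\mathbb P}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\R{{\mathcal R}}
\def\T{T^{(2)}_n}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}

\title{From two averages to the divergence rate\\ and the shortest path between two strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ and $\nu$ be probability measures on the sequences over a finite or
countable alphabet. Their divergence of order $k$ is the probability that two
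independent samples agree in their first $k$ symbols. Abadi and Lambert proved
that, under a weak regularity condition, it has an exponential rate, and that
this rate governs the large deviations of the shortest path between two strings.
We give a short, self-contained proof that the rate exists, under the same
hypothesis. An almost super-additive inequality is averaged twice and is never
iterated. The method also works when the regularity condition holds only in the
mean. We further derive their concentration theorem from Birkhoff's theorem, with
a logarithmic lower error term, and include proofs of their large deviation and
fluctuation theorems.
\end{abstract}

\begin{center}
{\bf Running head:} The divergence rate by averaging.\\
{\bf Subject class:} 37A50, 40A05, 60F10, 94A17.
\end{center}

\tableofcontents

\section{Introduction: shortest paths and their rate}

Think of the strings of length $n$ as the nodes of a network, in which one step
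consists of deleting the first symbol and appending a new one. A source and a
target are drawn independently, possibly with different laws. How many steps
separate them?

Let $\chi$ be a finite or countable alphabet, $\Omega=\chi^\N$, and $\sigma$ the
shift. We abbreviate $x_m\dots x_n$ to $x_m^n$ and identify a string with its
cylinder. The target $\bx$ has law $\mu$, the source $\by$ has law $\nu$, and
$\P=\mu\times\nu$. Fix a closed set $X\subseteq\Omega$ of allowed trajectories.

\begin{definition}
The length of the shortest path from $y_0^{n-1}$ to $x_0^{n-1}$ is
$$
\T(\bx,\by)=\inf\{k\ge1\ :\ z_0^{n-1}=y_0^{n-1},\
z_k^{k+n-1}=x_0^{n-1}\ \mbox{ for some }\bz\in X\}\ .
$$
\end{definition}

This function was introduced by Abadi and Lambert \cite{AbLa}. Their formula
corresponds to $X=\Omega$, and their discussion of specification to
$X=\operatorname{supp}\nu$, so we allow both. The two agree when $\nu$ has
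\emph{complete grammar}, meaning that it charges every cylinder. For $1\le k<n$,
\begin{equation}\label{overlap}
\T=k\quad\Longrightarrow\quad y_k^{n-1}=x_0^{n-k-1}\ .
\end{equation}
Conversely, when $X=\Omega$ the equality on the right implies $\T\le k$.

It is shown in \cite{AbLa} that $\T/n\to1$ almost surely, and that the large
deviations and the fluctuations of $\T$ are described by the divergence between
$\mu$ and $\nu$. The central step, and the one long proof of that paper, is the
existence of the exponential rate of the divergence
\cite[Theorem 2.1]{AbLa}. This is the theorem that provides the rate function of
the large deviation principle, and our main purpose is to simplify its proof.

The original argument divides $n$ by a term of a minimizing subsequence, expands
the quotient in base two, iterates an almost sub-additive inequality along the
digits and again inside each power of two, and estimates the four resulting
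terms. Another route is to remove the gap from that inequality and apply the
theorem of de Bruijn and Erd\H{o}s \cite[Theorem 23]{BrEr} on nearly sub-additive
sequences; see also Hammersley \cite{Ham}. The simplest proof of the latter
theorem that we know is that of F\"uredi and Ruzsa \cite{FuRu}. There one adds
the corrector of de Bruijn and Erd\H{o}s, checks that the corrected sequence is
sub-additive for comparable arguments, and then proves Fekete's lemma for such
sequences by a Euclidean division and a procedure that repeatedly merges the two
smallest blocks. The gapped Fekete lemma of Raqu\'epas \cite{Raq} does not apply
here, because its error may depend on only one of the two lengths.

Our proof uses no subsequence, corrector or decomposition into blocks. We average
the inequality over the pairs $(i,j)$ with $i+j=n$, which produces the limit and
the lower bound. We then average it over the pairs $(n,j)$ with $j\le n$, which
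gives the upper bound. The saving comes from using all pairs. They are all
available in our problem, whereas \cite{BrEr,FuRu} assume the inequality only for
comparable $i$ and $j$.

In the absence of an error term the first average is classical. Bruckner and
Ostrow \cite{BrOs} showed that the mean of a super-additive function is
star-shaped, Toader \cite{Toa} studied the analogue for sequences, and the summed
inequality also appears in Goswami \cite{Gos}. We are not aware of an earlier use
of this idea to prove convergence in the presence of an error term.

Section 2 contains the proof of the existence of the rate, and can be read on its
own. Section 3 proves the concentration theorem without the theorems of
Shannon--McMillan--Breiman and Egorov, which are used in \cite{AbLa}. Sections 4
and 5 treat large deviations and convergence in law. Those two proofs are
essentially the original ones, and are included so that nothing is quoted from
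\cite{AbLa}. We do not revisit its closing proposition on convergence in
probability. Logarithms are natural.

\section{The rate of the divergence}

In this section $\mu$ and $\nu$ need not be stationary.

\begin{definition}
The divergence of order $k$ is
$$
\E(k)=\sum_{\omega\in\chi^k}\mu(\omega)\nu(\omega)\ ,\qquad \E(0)=1\ .
$$
The lower and upper limits of $-\frac1k\log\E(k)$ are denoted by $\underline\R$
and $\overline\R$. When they coincide, their common value in $[0,\infty]$ is
denoted by $\R$.
\end{definition}

Fix an integer $g\ge0$. For $i,j\ge1$, let $\psi_g^+(i,j)\in[1,\infty]$ be the
least constant such that
$$
\rho(\omega\cap\sigma^{-(i+g)}\zeta)\le\psi_g^+(i,j)\,\rho(\omega)\rho(\zeta)
\qquad\mbox{for all }\omega\in\chi^i,\ \zeta\in\chi^j,\ \rho\in\{\mu,\nu\}\ .
$$
Here is the main result.

\begin{theorem}[{\cite[Theorem 2.1]{AbLa}}]\label{rate}
The rate $\R$ exists whenever, for some $K,\epsilon>0$ and all $i,j\ge1$,
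\begin{equation}\label{regular}
\log\psi_g^+(i,j)\le K\,\frac{i+j}{[\log(i+j)]^{1+\epsilon}}\ .
\end{equation}
\end{theorem}

For example, $\psi_0^+=1$ for two i.i.d.\ measures, and $\psi_0^+$ is bounded for
two stationary Markov chains on a finite alphabet. In such cases Fekete's lemma
suffices. The difficulty is that the error in \eqref{regular} grows with the total
length, so that attaching short blocks one at a time costs too much. The next
lemma, a form of the de Bruijn--Erd\H{o}s theorem, deals with this.

\begin{lemma}\label{average}
Let $\phi\ge0$ satisfy $\phi(n)=o(n)$ and $\sum_n\phi(n)/n^2<\infty$. If the real
numbers $b(1),b(2),\dots$ satisfy
\begin{equation}\label{super}
b(i+j)\ge b(i)+b(j)-\phi(i+j)\qquad(i,j\ge1)\ ,
\end{equation}
then $b(n)/n$ has a limit in $(-\infty,\infty]$.
\end{lemma}

\begin{proof}
Put $S(n)=b(1)+\dots+b(n)$ and $A(n)=\frac{2S(n)}{n(n+1)}$. For $n\ge2$, average
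\eqref{super} over the $n-1$ pairs with $i+j=n$:
\begin{equation}\label{first}
b(n)\ge\frac{2S(n-1)}{n-1}-\phi(n)=nA(n-1)-\phi(n)\ .
\end{equation}
Consequently
\begin{equation}\label{monotone}
A(n)=\frac{n(n-1)A(n-1)+2b(n)}{n(n+1)}\ge A(n-1)-\frac{2\phi(n)}{n^2}\ .
\end{equation}
Thus $A(n)+\sum_{k=2}^n2\phi(k)/k^2$ is non-decreasing, and so $A(n)$ has a limit
$L\in(-\infty,\infty]$. By \eqref{first}, $\liminf b(n)/n\ge L$, which settles
the case $L=\infty$.

If $L$ is finite, then $S(n)=Ln^2/2+o(n^2)$. Average \eqref{super} over the $n$
pairs with $i=n$ and $1\le j\le n$:
\[
b(n)\le\frac{S(2n)-2S(n)}{n}+\max_{n<k\le2n}\phi(k)=Ln+o(n)\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
For non-negative numbers, $\sum u_\xi v_\xi\le(\sum u_\xi)(\sum v_\xi)$. Apply
this to the sum over the last symbol in $\E(k+1)$, and to the sum over the $g$
middle symbols in $\E(i+g+j)$. We obtain $\E(k+1)\le\E(k)$ and
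\begin{align}
\E(i+g+j)&\le\sum_{\omega\in\chi^i,\ \zeta\in\chi^j}
\mu(\omega\cap\sigma^{-(i+g)}\zeta)\,\nu(\omega\cap\sigma^{-(i+g)}\zeta)\nonumber\\
&\le\psi_g^+(i,j)^2\,\E(i)\,\E(j)\ .\label{product}
\end{align}
If some $\E(k)$ vanishes, so do all later ones, and $\R=\infty$. Otherwise define
$$
b(n)=-\log\E(n-g)\quad\mbox{for }n>g\ ,\qquad b(n)=0\quad\mbox{for }n\le g\ .
$$
This sequence is non-decreasing, so $b(i+j)\ge b(i)+b(j)$ if $i\le g$ or
$j\le g$. If $i,j>g$, then \eqref{product} for the lengths $i-g$ and $j-g$ reads
\begin{equation}\label{shifted}
b(i+j)\ge b(i)+b(j)-2\log\psi_g^+(i-g,j-g)\ .
\end{equation}
Hence \eqref{super} holds with $\phi(n)=2K(n-2g)/[\log(n-2g)]^{1+\epsilon}$ for
$n\ge2g+2$ and $\phi(n)=0$ for smaller $n$. This $\phi$ meets the conditions of
Lemma \ref{average}. Therefore $b(n)/n$ has a limit, and
$-\frac1k\log\E(k)=b(k+g)/k$ has the same one.
\end{proof}

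This completes the proof of the main theorem. Since \eqref{first} involves only
the mean of the errors, the method also gives the following extension, in which
no uniform bound is required. Its hypothesis is implied by \eqref{regular}.

\begin{proposition}\label{mean}
The rate $\R$ exists whenever
\begin{equation}\label{meancond}
\sum_{i,j\ge1}\frac{\log\psi_g^+(i,j)}{(i+j)^3}<\infty\ .
\end{equation}
\end{proposition}

\begin{proof}
We may again assume that $\E$ never vanishes, and define $b$ as above. Let
$\phi(n)$ be the mean, over the $n-1$ pairs with $i+j=n$, of the error
$2\log\psi_g^+(i-g,j-g)$ in \eqref{shifted}, counted as zero if $i\le g$ or
$j\le g$. Then \eqref{first} and \eqref{monotone} hold, and
$\sum\phi(n)/n^2<\infty$ by \eqref{meancond}. So $A(n)\to L\in[0,\infty]$.

Now we use that $b$ is non-decreasing. If $L=\infty$, then
$b(n)/n\ge A(n)/2\to\infty$. Otherwise fix $0<t<1$ and put $r=\lceil tn\rceil$.
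From
$$
S(n)-S(n-r)\le r\,b(n)\le S(n+r)-S(n)
$$
and $S(n)=Ln^2/2+o(n^2)$, every limit point of $b(n)/n$ lies between $L(1-t/2)$
and $L(1+t/2)$. Let $t\to0$.
\end{proof}

\section{Concentration}

We turn to the typical size of $\T$. A short path forces a long prefix of $\bx$
to occur early in $\by$, and positive entropy rules this out. For the opposite
bound one has to assume that strings can be joined.

\begin{definition}
The set $X$ has the very weak specification property if there are integers
$0\le\gamma(n)=o(n)$ such that $X$ meets $\omega\cap\sigma^{-(n+\gamma(n))}\xi$
whenever it meets both cylinders $\omega,\xi\in\chi^n$.
\end{definition}

Entropy below means Kolmogorov--Sinai entropy. The next statement contains
\cite[Theorem 3.1]{AbLa}.

\begin{theorem}\label{concentration}
Let $\mu$ be stationary and ergodic, with entropy $h\in(0,\infty]$, and let $\nu$
be any probability measure.
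\begin{itemize}
\item[(a)] Let $0<c<h$ and $\by\in\Omega$. For $\mu$-almost every $\bx$,
$$
\T(\bx,\by)>n-\lceil c^{-1}\log n\rceil\qquad\mbox{for all large }n\ .
$$
In particular, $\liminf\T/n\ge1$, $\P$-almost surely.
\item[(b)] If moreover $X$ has the very weak specification property and
$\mu(X)=\nu(X)=1$, then $\T/n\to1$, $\P$-almost surely.
\end{itemize}
\end{theorem}

The conditions in (b) hold trivially for $X=\Omega$. For
$X=\operatorname{supp}\nu$, the equality $\mu(X)=1$ follows from the standing
assumption $\mu\ll\nu$ of \cite{AbLa}.

The proof is the union bound familiar from the theory of waiting times
\cite{WyZi,Shi,Kon}. We apply it after conditioning on infinitely many
coordinates, a device taken from Algoet and Cover \cite{AlCo}. The only ergodic
theorem needed is Birkhoff's: for an ergodic measure, the time averages of an
integrable function converge almost surely to its integral.

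\begin{proof}
Fix $\by$. We claim that, for $\mu$-almost every $\bx$ and all large $m$,
\begin{equation}\label{avoid}
x_0^{m-1}\ne y_k^{k+m-1}\qquad\mbox{for }1\le k\le e^{cm}\ .
\end{equation}
It is enough to prove this for finite $\chi$. Indeed, merging all but finitely
many letters into one preserves ergodicity and equalities between strings, and
$h$ is the supremum of the entropies of the processes so obtained.

Let $I_m(\bx)=-\log\mu(x_0^{m-1}\mid x_m^\infty)$. Then $\int I_1\,d\mu=h$, which
is the usual expression of the entropy as a conditional entropy. The chain rule
and stationarity give $I_m=\sum_{t=0}^{m-1}I_1\circ\sigma^t$ almost surely. Fix
$d$ with $c<d<h$. By Birkhoff's theorem, almost surely $I_m\ge dm$ for all large
$m$. On the other hand, for $\omega\in\chi^m$ and
$p_\omega=\mu(\omega\mid x_m^\infty)$,
$$
\mu(\omega\cap\{I_m\ge dm\})=\int_{\{p_\omega\le e^{-dm}\}}p_\omega\,d\mu\le e^{-dm}\ .
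$$
So the probability that \eqref{avoid} fails while $I_m\ge dm$ is at most
$e^{(c-d)m}$. This is summable, and the Borel--Cantelli lemma proves the claim.

Take $m=\lceil c^{-1}\log n\rceil$. If $\T=k\le n-m$, then \eqref{overlap} gives
$x_0^{m-1}=y_k^{k+m-1}$ with $k\le n\le e^{cm}$. For large $n$ this contradicts
\eqref{avoid}. Together with Fubini's theorem, this proves (a). Under the
hypotheses of (b) we also have $\T\le n+\gamma(n)$ almost surely, and (b) follows.
\end{proof}

\section{Large deviations}

We now relate the rate of Section 2 to the probability of an unusually short
path.

\begin{definition}
For $0<\epsilon<1$, let $\underline\Delta(\epsilon)$ and
$\overline\Delta(\epsilon)$ be the lower and upper limits of
$-\frac1n\log\P(\T<(1-\epsilon)n)$.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 4.1]{AbLa}}]\label{deviations}
Let $\nu$ be stationary.
\begin{itemize}
\item[(a)] $\underline\Delta(\epsilon)\ge\epsilon\underline\R$ and
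$\overline\Delta(\epsilon)\ge\epsilon\overline\R$.
\item[(b)] If $X=\Omega$, both inequalities are equalities.
\end{itemize}
\end{theorem}

Combined with Section 2, this yields the large deviation principle.

\begin{corollary}
If $\nu$ is stationary, $X=\Omega$, and \eqref{regular} or \eqref{meancond}
holds, then for $0<\epsilon<1$
$$
\lim_{n\to\infty}-\frac1n\log\P(\T<(1-\epsilon)n)=\epsilon\R\ .
$$
\end{corollary}

\begin{proof}[Proof of Theorem \ref{deviations}]
For $1\le j<n$ let $R_n(j)=\{y_{n-j}^{n-1}=x_0^{j-1}\}$. Independence and the
stationarity of $\nu$ give $\P(R_n(j))=\E(j)$. By \eqref{overlap}, for
$1\le m<n$,
\begin{equation}\label{union}
\{n-\T\ge m\}\subseteq\bigcup_{j=m}^{n-1}R_n(j)\ ,
\quad\mbox{with equality if }X=\Omega\ .
\end{equation}
Let $n$ be large and $m=\lfloor\epsilon n\rfloor+1$, so that the event on the
left is $\{\T<(1-\epsilon)n\}$. Its probability is at most $n\E(m)$, because $\E$
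is non-increasing, and it is at least $\E(m)$ if $X=\Omega$. As $n$ grows, $m$
passes through every large integer and $m/n\to\epsilon$. Both assertions follow
on taking logarithms.
\end{proof}

\begin{remark}
In \cite[Theorem 4.1(a)]{AbLa} the second inequality is printed as
$\overline\Delta(\epsilon)\le\epsilon\overline\R$. For the path length as defined
there, namely $X=\Omega$, this is contained in (b). For a smaller $X$, the proof
given there yields the direction stated above, and we claim only that direction.
The printed one can fail for stationary measures, at least without the assumption
$\mu\ll\nu$. Take for $\mu$ fair coin tossing, for $\nu$ the point mass at
$000\dots$, and $X=\operatorname{supp}\nu$. Then $\E(k)=2^{-k}$ and
$\P(\T<(1-\epsilon)n)=2^{-n}$ for large $n$, so that
$\overline\Delta(\epsilon)=\R=\log2$.
\end{remark}

\section{Convergence in law}

The equality in \eqref{union} also determines the law of $n-\T$. It is expressed
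through the following coefficients.

\begin{definition}
For $1\le k\le m$, let $U_m(k)$ consist of the strings in $\chi^m$ whose prefix
and suffix of length $j$ differ for every $j$ with $k\le j<m$. For
$k<n\le\infty$ put
$$
a_{k,n}=\sum_{k<m<n}\ \sum_{\omega\in U_m(k)}\mu(\omega)\nu(\omega)\ .
$$
\end{definition}

\begin{theorem}[{\cite[Theorem 5.1]{AbLa}}]
Let $\nu$ be stationary, $X=\Omega$ and $k\ge1$.
\begin{itemize}
\item[(a)] $\P(n-\T\ge k)=\E(k)+a_{k,n}$ for every $n>k$.
\item[(b)] $\P(n-\T\ge k)\to\E(k)+a_{k,\infty}$ as $n\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Partition $\bigcup_{j=k}^{n-1}R_n(j)$ according to the least $m\ge k$ for which
$R_n(m)$ occurs. On $R_n(m)$ write $\omega=x_0^{m-1}=y_{n-m}^{n-1}$. For $j<m$,
the event $R_n(j)$ then says that the prefix and the suffix of length $j$ of
$\omega$ agree. So $m$ is the least index exactly when $\omega\in U_m(k)$, and
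this part has probability $\sum_{\omega\in U_m(k)}\mu(\omega)\nu(\omega)$. Since
$U_k(k)=\chi^k$, summing over $m$ gives (a). The terms are non-negative and do
not depend on $n$, which gives (b).
\end{proof}

\end{document}
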